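# Markov partitions for toral rotations: a complete planar criterion, and cubic examples in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labbé proved, with computer assistance, that one polygonal partition of the 2-torus is a Markov partition for one $\mathbb Z^2$-rotation. We determine all piecewise $C^2$ Markov partitions for all $\mathbb Z^2$-rotations of the 2-torus. They are polygonal, and are characterised by an irrational cross-ratio and a finite linear rigidity condition. Labbé's theorem follows by inspection. We also settle his suggestion that polyhedral Markov partitions for $\mathbb Z^d$-rotations of $\mathbb T^d$ occur only for quadratic rotations: this is true for $d=2$ and false for every $d\ge3$.

## 1. Introduction

Let $V=\mathbb R^d$, let $\Lambda\subset V$ be a lattice, and put $\mathbb T=V/\Lambda$. A homomorphism $A:\mathbb Z^d\to V$ defines the rotation $R^nx=x+An$ of $\mathbb T$. Put
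$$\Gamma=\Lambda+A\mathbb Z^d .$$

A *partition* $P$ is a finite family of disjoint nonempty open sets $P_a$, the atoms, whose closures cover $\mathbb T$. We assume that each atom is the interior of its closure. This normalisation affects neither the subshift nor the Markov property defined below.

We regard atoms as $\Lambda$-periodic subsets of $V$. The *boundary* $B=V\setminus\bigcup P_a$ consists of the points lying in the closures of at least two atoms. For $x\notin B$, let $P(x)$ be the label of its atom.

Call $x$ *regular* if $x+\Gamma$ misses $B$, and then put $w^x(n)=P(x+An)$. Regular points are dense. The closure of the set of all $w^x$ is a subshift $X$. For $w\in X$ let
$$\Omega_r(w)=\{x\in\mathbb T:\ x+An\in P_{w(n)}\text{ whenever }\|n\|_1\le r\}.$$
The partition *gives a symbolic representation* if $\bigcap_r\overline{\Omega_r(w)}$ is always a single point $\Phi(w)$. It is *Markov* if, in addition, $X$ is a shift of finite type (SFT). These are the definitions of [1].

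### Previous results

The main theorem of [1] states that the Jeandel–Rao partition $\mathcal P_0$ is Markov for its rotation. Labbé found polygonal Markov partitions for a related example [2] and for the metallic mean rotations [3]. Labbé and Selinger [4] found a partly fractal one for the hat tilings.

Aperiodic tile sets for all quadratic irrationals were constructed by Akiyama, Hamada and Ito [5] and by Kari, Labbé and Mostert [6]. Their main theorems do not identify the tiling space with the coding of a rotation. Harriss, Koivusalo and Walton [7] characterised the substitutional cut and project sets, a property different from finite type.

The closest general results concern canonical projection tilings, where the slope dictates the window:

- Levitov [8] gave necessary conditions for strong local rules. They single out quadratic irrationals in the plane and leave cubic ones possible in space.
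- Le, Piunikhin and Sadov [9] constructed local rules, allowing decorations, for quadratic planes in $\mathbb R^4$.
- Bédaride and Fernique [10] characterised the octagonal tilings with *weak* local rules, which force the tiling only up to bounded fluctuations, and showed that their slopes are quadratic.
- Le [11] determined which generalised Penrose tilings are of finite type.

### New results

Call $P$ *reduced* if no nonzero translation of $\mathbb T$ preserves every atom. For $d=2$, call $P$ *piecewise $C^2$* if $B/\Lambda$ is a finite union of compact embedded regular $C^2$ arcs. Call $P$ *polyhedral* (*polygonal* if $d=2$) if $B/\Lambda$ is a finite union of compact convex $(d-1)$-polytopes, the facets.

For polyhedral $P$, let $\mathcal H$ be the set of $\Gamma$-translates of the hyperplanes spanned by facets. The linear hyperplanes parallel to them are the *directions*. Fix one linear form for each direction, and write
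$$H=\{\ell_H=c_H\},\qquad \operatorname{side}(y,H)=\operatorname{sign}(\ell_H(y)-c_H).$$

Let $d=2$. A *redrawing* is a function $u:\mathcal H\to\mathbb R$ such that moving each $H$ to $\{\ell_H=c_H+u(H)\}$ keeps every concurrent triple of lines concurrent. Equivalently, $\sum a_iu(H_i)=0$ whenever $H_1,H_2,H_3$ are concurrent and $\sum a_i\ell_{H_i}=0$.

A redrawing is *$N$-periodic* if it is invariant under $N\Gamma$, and *trivial* if $u(H)=\ell_H(v)$ for some fixed $v\in V$. Call $\mathcal H$ *rigid* if, for every $N\geq1$, every $N$-periodic redrawing is trivial.

**Theorem A.** *Let $R$ be any $\mathbb Z^2$-rotation of a 2-torus. A piecewise $C^2$ partition $P$ is Markov for $R$ if and only if all of the following hold:*

- *(a) $P$ is reduced;*
- *(b) $P$ is polygonal, and $\Gamma\cap D$ is dense in $D$ for each direction $D$;*
- *(c) some four directions have irrational cross-ratio;*
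- *(d) $\mathcal H$ is rigid.*

*Given (a)–(c), it suffices to test (d) for one explicit period $N_0$. This is a finite system of linear equations.*

**Corollary B.** *The rotation $x\mapsto x+An$ of $\mathbb R^2/\mathbb Z^2$ has a piecewise $C^2$ Markov partition if and only if $A=A_0+\alpha A_1$, where $\alpha$ is a real quadratic irrational, $A_0$ and $A_1$ are rational matrices, and $\det A_1\neq0$.*

**Theorem C.** *Let $\alpha$ be a real algebraic number with $2\le\deg\alpha\le d$. The $\mathbb Z^d$-rotation $x\mapsto x+\alpha n$ of $\mathbb R^d/\mathbb Z^d$ has a polyhedral Markov partition.*

Theorems A and C are the main contributions. Theorem A decides exact finite type for each individual partition, with no added decorations. Corollary B is the counterpart of [8–10] for arbitrary partitions.

The concluding section of [1] asks which rotations have SFT codings, and suggests that polyhedral Markov partitions occur only in the quadratic case. Corollary B answers the question for piecewise $C^2$ partitions and confirms the suggestion for $d=2$. Theorem C with $\alpha=\sqrt[3]2$ refutes it for all $d\ge3$. We do not treat fractal boundaries, or the unique ergodicity conjecture of [1].

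**Sources of ideas.** Viewing a locally legal configuration as a slowly varying cut, and flattening the cut by additive relations, is classical in the theory of local rules [8–10]. The deformation proving (c) extends Burkov's [12]. Lemma 9 is akin to the balance property of Sturmian lattices [5]. Redrawings are the "parallel redrawings" of rigidity theory.

## 2. Preliminaries

A configuration is *$r$-legal* if each of its patterns on an $\ell^1$-ball of radius $r$ occurs in $X$. Thus $X$ is an SFT if and only if, for large $r$, every $r$-legal configuration lies in $X$.

Suppose $P$ gives a symbolic representation. By Dini's theorem, $\operatorname{diam}\Omega_r(w)\to0$ uniformly in $w$, so $\Phi$ is continuous. Since $\Phi(w^x)=x$, the map $\Phi$ is onto and intertwines the shift $\sigma$ with $R$. Moreover $\Phi(w)+An\in\overline{P_{w(n)}}$. In particular, $\Phi^{-1}(x)=\{w^x\}$ for regular $x$.

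**Lemma 1.** *A partition giving a symbolic representation is reduced. The converse holds if $\Gamma$ is dense.*

*Proof.* A translation preserving all atoms preserves every $\Omega_r(w)$, which gives the first claim.

Conversely, let $x,y\in\bigcap_r\overline{\Omega_r(w)}$. If $x+An\in P_a$, then $w(n)=a$, so $y+An\in\overline{P_a}$. By density, $\overline{P_a}+(y-x)\subset\overline{P_a}$. By symmetry equality holds, so $y-x$ preserves every atom. ∎

**Lemma 2.** *Let $d=2$. Assume (b), and that there are at least two directions. Then $\Gamma$ is dense and has rank 4, and in suitable linear coordinates the following hold.*

1. *If (c) fails, all directions are rational and $\mathbb Q\Gamma=(\mathbb Q+\mathbb Q\alpha_1)\times(\mathbb Q+\mathbb Q\alpha_2)$ with $\alpha_1,\alpha_2$ irrational.*
2. *If (c) holds, then $\mathbb Q\Gamma=K^2$ for a real quadratic field $K=\mathbb Q(\alpha)$. All directions are defined over $K$, and they include the kernels of $x_1$, $x_2$, $x_1+x_2$ and $x_1+\alpha x_2$.*

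*Proof.* Take two directions as axes. Each meets $\Gamma$ in a dense subgroup, of rank at least 2, and $\Gamma$ has four generators. Hence $\Gamma$ is dense and $\mathbb Q\Gamma=E_1\times E_2$ with $\dim_{\mathbb Q}E_i=2$.

Scale the axes so that $1\in E_1\cap E_2$. If there is a third direction, arrange also that it contains $(1,-1)$.

Every direction other than the axes has the form $\ker(x_1+\beta x_2)$, and (b) gives $\beta E_2=E_1$. So if there is a third direction, then $E_1=E_2=:E$ and every $\beta$ lies in $E$.

If all $\beta$ are rational, (c) fails and we are in case 1. If some $\beta=\alpha$ is irrational, (c) holds. Then $E=\mathbb Q+\mathbb Q\alpha$ and $\alpha E=E$, so $E$ is a quadratic field. ∎

**Notation.** Suppose $P$ is polyhedral, $\Gamma$ is dense of rank $2d$, and there are $d$ independent forms $\ell_H$.

- The *site map* $p:\Gamma\to\mathbb Z^d$ is $p(\lambda-An)=n$ for $\lambda\in\Lambda$. Thus $x-\gamma\equiv x+Ap(\gamma)\pmod\Lambda$.
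- $|\cdot|$ is the Euclidean norm. On $\Gamma$, $\|\cdot\|$ is the $\ell^1$-norm in a basis consisting of a basis of $\Lambda$ and the columns of $A$. Thus $\|p(\gamma)\|_1\le\|\gamma\|$.
- The index $e$ runs over the finitely many $\Gamma$-orbits in $\mathcal H$. Choose a representative $H_e$ containing a facet. Let $D_e$ be its direction and $S_e=\Gamma\cap D_e$.
- Choose $\kappa>0$ and open balls $Z_e$ of radius $4\kappa$, centred at points $m_e\in H_e$, with $B\cap Z_e=H_e\cap Z_e$. The two halves of $Z_e$ lie in different atoms.

For each $L$ there is a finite set $\mathcal F_L\subset\mathcal H$, containing all $H_e$, with the following property:

**(2.1)** If $|y|\le L$, and $y,y'$ lie strictly on the same side of every $H\in\mathcal F_L$, then $P(y)=P(y')$.

To construct it, enclose the ball of radius $L$ in a parallelotope bounded by members of $\mathcal H$. Then add the $H_e$ and the hyperplanes of all facets meeting the parallelotope.

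## 3. Necessity of (a) and (b)

In Sections 3 and 4, $d=2$ and $P$ is a piecewise $C^2$ Markov partition. Lemma 1 gives (a).

**Lemma 3.** *We have $An\notin\Lambda$ for $n\ne0$. For every $x\in B$, the set $E=\{n:x+An\in B\}$ is infinite.*

*Proof.* If $An\in\Lambda$ with $n\neq0$, every element of $X$ has period $n$. By the standard pigeonhole argument on strips, the SFT $X$ then contains a doubly periodic configuration. Applying $\Phi$, a finite-index subgroup of $\mathbb Z^2$ acts trivially on $\mathbb T$. Hence $X$ is finite, although $\Phi$ is onto. This proves the first claim.

Suppose $E$ is finite. Approaching $x$ through regular points of two different atoms gives distinct $w_1,w_2\in X$ that agree outside $E$. Choose $r$ such that $r$-legal configurations lie in $X$. Choose a regular $z$ with $w^z=w_1$ on the $2r$-neighbourhood of $E$.

Let $w$ equal $w_2$ on $E$ and $w^z$ elsewhere. On each ball of radius $r$ it agrees with $w_2$ or with $w^z$, so $w\in X$.

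Since $w$ and $w^z$ differ at finitely many sites, the distance between $\Phi(\sigma^nw)$ and $\Phi(\sigma^nw^z)$ tends to 0 as $n\to\infty$. This distance is constant, so $\Phi(w)=z$. That contradicts $\Phi^{-1}(z)=\{w^z\}$. ∎

**Proposition 4.** *Condition (b) holds, and there are at least two directions.*

*Proof.* Write $B=\Lambda+(I_1\cup\dots\cup I_m)$ with $C^2$ arcs $I_j$, and let $I$ be one of them. The countably many sets $I\cap(I_j-\gamma)$, $\gamma\in\Gamma$, are closed in $I$. By Baire's theorem, a dense set of points $x\in I$ lies in none of their relative boundaries. Fix such an $x$.

By Lemma 3 there are an index $j$ and infinitely many distinct $\gamma_k\in\Gamma$ with $x+\gamma_k\in I_j$. Each $\gamma_k$ translates a neighbourhood of $x$ in $I$ into $I_j$. So at every $x+\gamma_k$, the arc $I_j$ has the same tangent direction and absolute curvature as $I$ has at $x$.

At an accumulation point of the $x+\gamma_k$, the tangent angle of $I_j$ therefore has derivative zero. By continuity of curvature, $I$ has curvature zero at $x$. Such points $x$ are dense, so $I$ is a segment.

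Thus all the arcs are segments, and $I_j$ above is parallel to $I$. The differences $\gamma_k-\gamma_l$ include arbitrarily short nonzero vectors parallel to $I$. This proves (b).

If there were at most one direction, some line would miss $B+\Gamma$. All its points would have the same coding, contradicting $\Phi(w^x)=x$. ∎

## 4. Necessity of (c) and (d)

**Lemma 5.** *Let $\mathcal F$ be a finite set of lines and let $\rho,\varepsilon>0$. Move the lines parallel to themselves by sufficiently small amounts, keeping concurrent triples concurrent. Let $z$ lie off the moved lines, with $|z|\le\rho$. Then some regular $y$ with $|y-z|<\varepsilon$ has the same sides for the original lines as $z$ has for the moved lines.*

*Proof.* Otherwise take moves tending to zero and counterexamples $z_k\to q$. For large $k$, the lines not through $q$ impose conditions that hold on a fixed neighbourhood of $q$.

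The lines through $q$ still have a common point $q_k$ after the $k$-th move. For small $\eta>0$, the point $y=q+\eta(z_k-q_k)$ satisfies all the side conditions and is within $\varepsilon$ of $z_k$. These conditions are open, so $y$ can be taken regular. This is a contradiction. ∎

Let $u$ be a redrawing and $U:\Gamma\to V$ a homomorphism such that
$$\sup_{\gamma\in\Gamma}|u(H+\gamma)-\ell_H(U\gamma)|<\infty\quad\text{for each }H\in\mathcal H.\tag{4.1}$$
Put $H^t=\{\ell_H=c_H+tu(H)\}$ and $\gamma^t=\gamma+tU\gamma$. Fix $\rho$ larger than the covering radius of $\Lambda$. Fix $\varepsilon\in(0,1)$ with $5\varepsilon$ smaller than the length of every nonzero vector of $\Lambda$.

**Lemma 6.** *Let $t>0$ be small enough, and let $z$ lie on no line $H^t$. Then the set $Y=\{\gamma:|z-\gamma^t|\le\rho\}$ satisfies $p(Y)=\mathbb Z^2$. Moreover, there are $x\in V$ and regular points $y(\gamma)$ such that, for all $\gamma\in Y$:*

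1. *$|y(\gamma)-(z-\gamma^t)|\le\varepsilon$ and $|x-z+tU\gamma|\le2\varepsilon$;*
2. *$\operatorname{side}(y(\gamma),H_e)=\operatorname{side}(z,(H_e+\gamma)^t)$ for all $e$;*
3. *$x-\gamma$ lies in the closure of the atom containing $y(\gamma)$.*

*Proof.* For small $t$, the lattice $\{\lambda^t:\lambda\in\Lambda\}$ has covering radius less than $\rho$. Hence $p(Y)=\mathbb Z^2$.

Choose $r\ge1$ such that $r$-legal configurations lie in $X$ and all sets $\Omega_r$ have diameter less than $\varepsilon$. The set
$$J=\{g\in\Gamma:\|p(g)\|_1\le r,\ |g|\le2\rho+1\}$$
is finite. When $\|p(g)\|_1\le r$ we have $|Ug|=O(1+|g|)$. So for small $t$, the conditions $\gamma,\gamma+g\in Y$ and $\|p(g)\|_1\le r$ imply $g\in J$.

Let $\mathcal F=\mathcal F_{\rho+1}+J$. For $\gamma\in Y$, move each $H\in\mathcal F$ to $(H+\gamma)^t-\gamma^t$. These moves preserve concurrency, and by (4.1) they are $O(t)$ uniformly in $\gamma$. Lemma 5 gives a regular $y(\gamma)$ within $\varepsilon$ of $z-\gamma^t$ such that
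$$\operatorname{side}(y(\gamma),H)=\operatorname{side}(z,(H+\gamma)^t)\qquad(H\in\mathcal F).$$
This gives assertion 2 and the first half of assertion 1.

Let $\gamma,\gamma+g\in Y$ with $\|p(g)\|_1\le r$. By the last display, $y(\gamma+g)$ and $y(\gamma)-g$ have the same sides for $\mathcal F_{\rho+1}$. By (2.1),
$$P(y(\gamma+g))=P(y(\gamma)+Ap(g)).$$
Therefore $w(p(\gamma)):=P(y(\gamma))$ is a well-defined $r$-legal configuration, and so $w\in X$. Any lift $x$ of $\Phi(w)$ satisfies assertion 3.

Both $x-\gamma$ and $y(\gamma)$ project into $\overline{\Omega_r(\sigma^{p(\gamma)}w)}$. Hence $x-z+tU\gamma$ is within $2\varepsilon$ of some $\lambda(\gamma)\in\Lambda$. For elements of $Y$ at equal or adjacent sites, the vectors $tU\gamma$ differ by at most $t\max_J|Ug|<\varepsilon$. So $\lambda(\gamma)$ is constant on $Y$, and changing the lift makes it zero. ∎

**Proof of (c).** Suppose (c) fails. Use the coordinates of Lemma 2(1), with rational forms $\ell_H$. Choose a $\mathbb Q$-linear map $\delta:\mathbb R\to\mathbb R$ with $\delta(1)=0$ and $\delta(\alpha_1)\delta(\alpha_2)\ne0$. Put
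$$u(H)=\delta(c_H),\qquad U\gamma=(\delta(\gamma_1),\delta(\gamma_2)).$$
The linear relation among any three of the forms is rational, so $u$ is a redrawing. Also $u(H+\gamma)-\ell_H(U\gamma)=u(H)$, so (4.1) holds.

By Lemma 6(1), $U\gamma$ is bounded on $Y$. Hence so is $\gamma=\gamma^t-tU\gamma$. But $\gamma\mapsto(\gamma,U\gamma)$ embeds $\Gamma$ as a lattice in $\mathbb R^4$, and $Y$ is infinite. This is a contradiction. ∎

**Proof of (d).** A periodic redrawing $u$ takes finitely many values, so (4.1) holds with $U=0$. Apply Lemma 6 with $\rho>\max|m_e|+2\kappa$ and $\varepsilon<\kappa$.

Let $H\in\mathcal H$ be at distance less than $\kappa$ from $z$. By (b), we can write $H=H_e+\gamma$ with $|z-\gamma-m_e|<2\kappa$. Then $\gamma\in Y$, and both $y(\gamma)$ and $x-\gamma$ lie in $Z_e$. Assertions 2 and 3 give
$$c_H<\ell_H(z)-tu(H)\ \Rightarrow\ c_H\le\ell_H(x),$$
$$c_H>\ell_H(z)-tu(H)\ \Rightarrow\ c_H\ge\ell_H(x).$$

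Let $N$ be a period of $u$. On each $N\Gamma$-orbit of lines, $u$ is constant and the numbers $c_H$ are dense. For small $t$, we may let $c_H$ approach $\ell_H(z)-tu(H)$ from both sides while $H$ stays within $\kappa$ of $z$. Hence $\ell_H(x)=\ell_H(z)-tu(H)$ on every orbit. So $u(H)=\ell_H((z-x)/t)$ is trivial. ∎

## 5. From legal configurations to signs

Now let $d\ge2$, let $\alpha$ be real algebraic with $2\le\deg\alpha\le d$, and assume
$$\mathbb Q\Gamma=(\mathbb Q+\mathbb Q\alpha)^d .$$
Then $\Gamma$ is dense of rank $2d$. After a rational rescaling, it contains $(\mathbb Z+\alpha\mathbb Z)^d$ with finite index. Put
$$\ell_*(x)=x_1+\alpha x_2+\dots+\alpha^{d-1}x_d .$$

**Lemma 7.** *There are a rational matrix $M$ and a vector $v$ with $\ell_*M=\alpha\ell_*$, $Mv=\alpha v$ and $\ell_*(v)\ne0$. Moreover, $\Gamma\cap\ker\ell_*$ is dense in $\ker\ell_*$.*

*Proof.* Let $k=\deg\alpha$. A rational change of coordinates turns $\ell_*$ into $(\ell_0,0)$, where $\ell_0=(1,\alpha,\dots,\alpha^{k-1})$. Let $M_0$ be the matrix of multiplication by $\alpha$ in the power basis of $\mathbb Q(\alpha)$.

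Then $\ell_0M_0=\alpha\ell_0$, and $\alpha$ is a simple eigenvalue of $M_0$. So a corresponding eigenvector $v_0$ has $\ell_0(v_0)\neq0$, and $\ker\ell_0=\operatorname{im}(\alpha-M_0)$. Take $M=M_0\oplus0$ and $v=(v_0,0)$.

The group $\Gamma\cap\ker\ell_*$ contains a nonzero integer multiple of
$$(\alpha-M_0)\mathbb Z^k\times(\mathbb Z+\alpha\mathbb Z)^{d-k}.$$
Suppose a linear form $\psi$ is integral on the first factor. Then $\psi\circ(\alpha-M_0)$ is a rational form vanishing at $v_0$. The rational forms vanishing at $v_0$ make up a proper $M_0$-invariant subspace, which is zero because the characteristic polynomial of $M_0$ is irreducible.

So $\psi$ vanishes on $\ker\ell_0$. By Kronecker's theorem, the first factor is dense in $\ker\ell_0$. The second factor is dense in $\mathbb R^{d-k}$. ∎

Assume that $P$ is reduced and polyhedral, and satisfies:

- **(H1)** Each $S_e$ is dense in $D_e$.
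- **(H2)** The directions include the kernels of $x_1,\dots,x_d$, $\sum x_i$ and $\ell_*$. The forms of any $d$ distinct directions are independent.
- **(H3)** The points lying on more than $d$ members of $\mathcal H$ form finitely many $\Gamma$-orbits.

By Lemma 1, $P$ gives a symbolic representation.

**Proposition 8.** *If $r$ is large, every $r$-legal configuration $w$ has a sign function $s:\mathcal H\to\{\pm1\}$ with these properties.*

- **(S1)** *$s(H)=\operatorname{side}(0,H)$ for all $H$ sufficiently far from $0$.*
- **(S2)** *For every $q\in V$ there is $y\in V$ with $s(H)=\operatorname{side}(y,H)$ for all $H\ni q$.*
- **(S3)** *If some $x$ satisfies $s(H)=\operatorname{side}(x,H)$ for all $H\not\ni x$, then $w\in X$.*

*Proof.* Constants $C$ are independent of $r$ and $w$. Several claims below hold for a fixed number $L$ and a fixed finite set $\mathcal F\subset\mathcal H$, once $r$ is large. We use only finitely many such $L$ and $\mathcal F$, all independent of $r$ and $w$.

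**Step 1: a slowly varying starting point.** For each $n$, choose $\xi_n\in V\setminus\bigcup\mathcal H$ whose coding agrees with $w$ on the ball of radius $r$ about $n$. For adjacent sites, these points are within $\varepsilon$ of each other in $\mathbb T$, where $\varepsilon=\max\operatorname{diam}\Omega_{r-1}$. Note that $\varepsilon\to0$ as $r\to\infty$.

For small $\varepsilon$, the short displacements around each unit square of $\mathbb Z^d$ sum to zero. We can therefore adjust the $\xi_n$ by elements of $\Lambda$ so that adjacent ones are within $\varepsilon$ in $V$.

Put $\xi(\gamma)=\xi_{p(\gamma)}$ and $\Delta(\gamma)=\xi(\gamma)-\gamma$. For $\gamma,g\in\Gamma$ we have
$$|\xi(\gamma+g)-\xi(\gamma)|\le\varepsilon\|g\|,\tag{5.1}$$
$$P(\Delta(\gamma)-g)=w(p(\gamma+g))\quad\text{if }\|g\|\le r.\tag{5.2}$$

**Step 2: local agreement.** *Fix $L$ and $\mathcal F$. If $|\Delta(\gamma)|\le L$, $\|g\|\le L$ and $H\in\mathcal F$, then $\xi(\gamma)$ and $\xi(\gamma+g)$ lie on the same side of $H+\gamma$.*

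Write $H=H_e+h$. By (H1) there is a finite set $J\subset h+S_e$ such that every point of $H$ of norm at most $L+1$ is within $\kappa$ of $m_e+J$.

Suppose $H$ separates $\Delta(\gamma)$ from $\xi(\gamma+g)-\gamma$. These two points are within $\varepsilon L$ of each other. So subtracting a suitable $j\in J$ puts them in opposite halves of $Z_e$. But by (5.2), both resulting points have label $w(p(\gamma+j))$. This is a contradiction.

**Step 3: centring.** Choose a lattice $F_e\subset S_e$ of $D_e$ for each $e$. Let $F$ be one of $\Lambda$, $\mathbb Z^d$ or the $F_e$. Let $\pi$ be the orthogonal projection onto its span, written $\pi_e$ when $F=F_e$.

Since $\|f\|\le C|f|$ on $F$, (5.1) gives, for large $r$,
$$|\pi\Delta(\gamma+f)-\pi\Delta(\gamma)+f|\le|f|/4\qquad(f\in F).$$
Consequently
$$|f|\le2\big(|\pi\Delta(\gamma)|+|\pi\Delta(\gamma+f)|\big).\tag{5.3}$$

In particular, $|\pi\Delta|$ attains a minimum $m$ on each coset of $F$, say at $\gamma$. Let $\rho/2$ bound the covering radii of all our lattices, and choose $f\in F$ within $\rho/2$ of $\pi\Delta(\gamma)$. Minimality gives $m\le\rho/2+(m+\rho/2)/4$.

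Hence *every coset of $F$ contains an element with $|\pi\Delta|\le\rho$.* Call $\gamma$ *central* if $|\Delta(\gamma)|\le\rho$.

**Step 4: definition of $s$.** An *anchor* of a hyperplane $H$ in the orbit $e$ is an element $\gamma$ with $H=H_e+\gamma$. Its *height* is $|\pi_e\Delta(\gamma)|$. The anchors form a coset of $S_e$, and by Step 3 some have height at most $\rho$.

*For fixed $L\ge\rho$, the sign $\operatorname{side}(\xi(\gamma),H)$ is the same for all anchors of height at most $L$.*

Join two such anchors by a chain with steps in a fixed finite generating set of $S_e$. Replace each interior member by an $F_e$-translate of height at most $\rho$. By (5.3), consecutive members $\gamma,\gamma'$ of the new chain satisfy $\|\gamma'-\gamma\|\le C(L+1)$.

If $\Delta(\gamma)$ is at distance more than 1 from $H_e$, then $\gamma$ and $\gamma'$ give the same sign by (5.1). Otherwise $|\Delta(\gamma)|\le L+C$, and they give the same sign by Step 2. This proves the claim.

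Define $s(H)$ to be this common sign. For $H$ in a fixed finite set $\mathcal F$, and fixed $L$, we obtain:

- **(T1)** For every $\gamma$, we have $s(H+\gamma)=\operatorname{side}(y,H+\gamma)$ for some $y$ with $|y-\xi(\gamma)|\le C\varepsilon(1+|\Delta(\gamma)|)$.
- **(T2)** If $|\Delta(\gamma)|\le L$, then $s(H+\gamma)=\operatorname{side}(\xi(\gamma),H+\gamma)$.

Indeed, write $H=H_e+h$. For (T1), take an anchor $\gamma+h+f$ of height at most $\rho$ with $f\in F_e$, and use (5.3) and (5.1). For (T2), use the anchor $\gamma+h$, which has bounded height, and Step 2.

**Step 5: proof of (S2).** By (H2), any signs can be realised on at most $d$ concurrent hyperplanes. By Helly's theorem, it remains to treat $d+1$ concurrent hyperplanes.

By (H3), these have the form $H_0+\gamma,\dots,H_d+\gamma$, where $(H_0,\dots,H_d)$ comes from a finite list. Let $q$ be the common point of the $H_i$. Rescale their forms, reorienting signs accordingly, so that $\sum\ell_i=0$. The realisable sign vectors are then exactly the nonconstant ones.

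If $|\Delta(\gamma)|\le2|q|+1$, apply (T2). Otherwise $z=\Delta(\gamma)-q$ satisfies $|z|\ge(1+|\Delta(\gamma)|)/2$. For a constant $c>0$,
$$\max_i\ell_i(z)\ge c|z|,\qquad\min_i\ell_i(z)\le-c|z|.$$
The error in (T1) is at most $C\varepsilon|z|$, so both signs occur.

**Step 6: proof of (S3).** By (S2) at $x$, there are points $x^{(k)}\to x$ outside $\bigcup\mathcal H$ that have the signs $s(H)$ for all $H\ni x$. Then, for each $H\in\mathcal H$, we have $\operatorname{side}(x^{(k)},H)=s(H)$ for large $k$.

Given $n$, choose a central $\gamma$ with $p(\gamma)=n$, using Step 3 for $F=\Lambda$. By (T2), the points $\Delta(\gamma)$ and $x^{(k)}-\gamma$ eventually have the same sides for $\mathcal F_\rho$. By (2.1) and (5.2), $w(n)=w^{x^{(k)}}(n)$ for large $k$. Hence $w\in X$.

**Step 7: proof of (S1).** Each $s(H)$ is the side of some value of $\xi$, so it suffices to show that $\xi$ is bounded.

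We first prove an estimate. Let $\ell$ be the form of a direction, let $\gamma,\gamma'$ be central, and let $g\in\Gamma$. Then
$$\ell(g)=\ell(\gamma-\gamma')\quad\Longrightarrow\quad|\ell(g)|\le C+C\varepsilon\|g\|.\tag{5.4}$$

To see this, fix $H=\{\ell=c\}\in\mathcal H$ with $c>\max_{|y|\le\rho}\ell(y)$. By (T2), $s(H+\gamma)=-1$. Now $H+\gamma=H+\gamma'+g$. So (T1) at $\gamma'+g$, together with (5.1), gives a point $y$ with
$$|y-\gamma'|\le C+C\varepsilon\|g\|,\qquad \ell(y)<c+\ell(\gamma')+\ell(g).$$
Thus $\ell(g)\ge-C-C\varepsilon\|g\|$. Exchanging $\gamma,\gamma'$ and negating $g$ gives the upper bound in (5.4).

For each $b\in\mathbb Z^d$, use Step 3 to choose a central element
$$\gamma(b)=a(b)+\alpha b,\qquad a(b)\in\mathbb Z^d.$$
Let $\ell$ be $x_i$ or $\sum x_i$, and suppose $\ell(b)=\ell(b')$. Then $m=\ell(\gamma(b)-\gamma(b'))$ is an integer. Apply (5.4) with $g$ equal to $m$ times a suitable standard basis vector. This gives $|m|\le C+C\varepsilon|m|$, so $m$ is bounded.

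Hence there are functions $f_i,f:\mathbb Z\to\mathbb R$ with
$$\gamma(b)_i=f_i(b_i)+O(1),\qquad\sum_if_i(b_i)=f\Big(\sum_ib_i\Big)+O(1).$$
Here and below, $O(1)$ may depend on $w$.

Taking $b$ with one nonzero entry gives $f_i=f+O(1)$. Taking two nonzero entries gives $f(m+m')=f(m)+f(m')+O(1)$. Therefore $\lim_k2^{-k}f(2^km)$ is additive and at bounded distance from $f$ (Hyers' argument). So, for some real $\mu$,
$$\gamma(b)=\mu b+O(1).$$

Take $M$ and $v$ from Lemma 7. For $t\to\infty$, choose $b=tv+O(1)$ with $b,Mb\in\mathbb Z^d$, and put
$$g=a(b)+Mb-a(0)\in\mathbb Z^d.$$
Then $\ell_*(g)=\ell_*(\gamma(b)-\gamma(0))$, and
$$g=\gamma(b)+(M-\alpha)b-a(0)=\mu tv+O(1).$$
Divide (5.4) by $t$ and let $t\to\infty$. We get $|\mu|\,|\ell_*(v)|\le C\varepsilon|\mu|\,|v|$. For large $r$ this forces $\mu=0$, so the $\gamma(b)$ are bounded in $V$.

Any central $\gamma$ is at bounded $\|\cdot\|$-distance from some $a+\alpha b$ with $a,b\in\mathbb Z^d$. By (5.3) for $F=\mathbb Z^d$, it is then at bounded distance from $\gamma(b)$. So the central elements are bounded in $V$. Every value of $\xi$ is attained at a central element, and hence $\xi$ is bounded. ∎

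## 6. Sufficiency in Theorem A

The next lemma turns bounded fluctuations into exact thresholds.

**Lemma 9.** *Let $G\subset\mathbb R$ be a dense subgroup and $k\ge3$. Let $s_1,\dots,s_k:G\to\{\pm1\}$ equal $+1$ near $-\infty$ and $-1$ near $+\infty$. Suppose $(s_i(c_i))_i$ is nonconstant whenever $\sum c_i=0$. Then there are reals $\tau_i$ with $\sum\tau_i=0$ such that $s_i(c)=\operatorname{sign}(\tau_i-c)$ for all $c\ne\tau_i$.*

*Proof.* Let $a_i=\inf\{c:s_i(c)=-1\}$ and $b_i=\sup\{c:s_i(c)=+1\}$. These are finite, and $a_i\le b_i$ by density.

Fix $j$. If $s_i(c_i)=+1$ for all $i\ne j$, then $s_j(-\sum_{i\ne j}c_i)=-1$. Taking suprema, and arguing symmetrically with the opposite signs, gives
$$a_j+\sum_{i\ne j}b_i\le0\le b_j+\sum_{i\ne j}a_i .$$
Hence $\sum_{i\ne j}(b_i-a_i)\le b_j-a_j$. Summing over $j$ gives $(k-2)\sum_i(b_i-a_i)\le0$.

So $a_i=b_i=:\tau_i$ for all $i$, and the display gives $\sum\tau_i=0$. ∎

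Let $d=2$ and assume (a)–(c). In the coordinates of Lemma 2(2), hypotheses (H1) and (H2) hold. For nonparallel orbits $e,e'$, the group $S_e+S_{e'}$ has finite index in $\Gamma$. So pairs of nonparallel lines form finitely many $\Gamma$-orbits, which gives (H3).

For each triple of directions, choose forms over $K$ with $\ell_1+\ell_2+\ell_3=0$. The group $G=\bigcap\ell_i(\Gamma)$ has finite index in each $\ell_i(\Gamma)$, because these are finitely generated subgroups of rank 2 in $K$. Choose $N_0\geq1$ such that
$$N_0\,\ell_i(\Gamma)\subset G\quad\text{for all triples and all }i.$$

Modulo $N_0\Gamma$ there are finitely many lines and finitely many concurrent triples. So the $N_0$-periodic redrawings are the solutions of a finite linear system. **Assume they are all trivial.** We show that $P$ is Markov. By Section 4, this also shows that testing the period $N_0$ suffices for (d).

Every line belongs to a concurrent triple. Otherwise the indicator function of its $\Gamma$-orbit would be a nonzero redrawing that vanishes in two other directions, hence a nontrivial one.

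Let $w$ be $r$-legal with $r$ large, and take $s$ from Proposition 8. Let $H_1,H_2,H_3$ meet at $q$, with $\ell_i$ and $G$ as above. The lines
$$H_i(c)=\{y:\ell_i(y-q)=c\},\qquad c\in G,$$
belong to $\mathcal H$ and include the $N_0\Gamma$-orbit of $H_i$. The three lines $H_i(c_i)$ are concurrent when $\sum c_i=0$.

By (S1) and (S2), their signs, oriented by the $\ell_i$, satisfy Lemma 9. Since $\sum\tau_i=0$, some point $x'$ has $\ell_i(x'-q)=\tau_i$ for $i=1,2,3$. Thus $s$ agrees with $\operatorname{side}(x',\cdot)$ on all lines $H_i(c)$ not containing $x'$.

Consequently, each $H\in\mathcal H$ has a threshold $u(H)$ such that
$$s(H')=\operatorname{sign}(u(H)-c_{H'})$$
for all $H'$ in the $N_0\Gamma$-orbit of $H$ with $c_{H'}\neq u(H)$. The threshold is unique because these $c_{H'}$ are dense. So $u$ is well defined and $N_0$-periodic.

On each concurrent triple we have $u(H_i)=\ell_{H_i}(x')$, so $u$ is a redrawing. By assumption, $u(H)=\ell_H(x)$ for a single point $x$. Now (S3) gives $w\in X$. Thus $X$ is an SFT, and Theorem A is proved. ∎

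## 7. Applications

**Lemma 10.** *Let $\Gamma$ be dense. Any finite union of $\Gamma$-orbits of hyperplanes having $d$ independent normals is the family $\mathcal H$ of a reduced polyhedral partition.*

*Proof.* For each orbit, choose a small parallelotope bounded by hyperplanes of the family, with one facet in that orbit. By density, their closures can be taken disjoint in $\mathbb T$. Take as atoms their interiors and the remaining open region. No nonzero translation of $\mathbb T$ preserves a small parallelotope. ∎

**Lemma 11.** *Let $d=2$, and let $G\subset\mathbb R$ be a subgroup. Suppose that every line of $\mathcal H$ meets $G^2$, and that $\mathcal H$ contains the lines $x_1=c$, $x_2=c$ and $x_1+x_2=c$ for all $c\in G$. Then $\mathcal H$ is rigid.*

*Proof.* A periodic redrawing is bounded. On the three given families it satisfies $u_1(a)+u_2(b)=u_3(a+b)$. So $u_3-u_3(0)$ is additive and bounded, hence zero, and all three functions are constant. Subtract a trivial redrawing to make them vanish.

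Any other line meets a horizontal and a vertical line of these families at a point of $G^2$. So the redrawing vanishes on it too. ∎

### Labbé's theorem

Let $\varphi=(1+\sqrt5)/2$. In [1], $\Lambda=\langle(\varphi,0),(1,\varphi+3)\rangle$ and $R^nx=x+n$. Thus $\Gamma=\mathbb Z[\varphi]^2$.

**Corollary 12.** *For this rotation, a reduced polygonal partition is Markov whenever its edges have endpoints in $\mathbb Z[\varphi]^2$ and its slopes include $0,\infty,\varphi,\varphi^2$.*

*Proof.* Each direction contains $\mathbb Z[\varphi]g$ for an edge vector $g\in\Gamma$, so (b) holds. The four slopes have cross-ratio $\varphi$, in a suitable order.

The coordinates $x_1=x$, $x_2=\varphi x-y$ preserve $\mathbb Z[\varphi]^2$, and $x_1+x_2=\varphi^2x-y$. So Lemma 11 gives (d). ∎

The definition of $\mathcal P_0$ in [1] shows that its vertices lie in $\mathbb Z[\varphi]^2$ and that its slopes are exactly these four. It is reduced because its atom labelled 2 is a single triangle. This gives [1, Theorem 1.1] without Wang tiles, induction or computation.

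Condition (d) cannot be dropped. In the family $\mathcal H$ of $\mathcal P_0$, replace the horizontal lines by the lines $y=c$ with $c\in\frac12+\mathbb Z[\varphi]$. Any two nonparallel lines from the other three families meet in $\mathbb Z[\varphi]^2$. So no horizontal line belongs to a concurrent triple, and the new family is not rigid. Lemma 10 realises it by a partition that satisfies (a)–(c) but is not Markov.

### Proof of Corollary B

The stated condition on $A$ says exactly that $\mathbb Q\Gamma=\mathbb Q^2+A\mathbb Q^2$ equals $K^2$ for a real quadratic field $K$.

If a piecewise $C^2$ Markov partition exists, Theorem A and Lemma 2 show that $\mathbb Q\Gamma$ is a two-dimensional vector space over such a field $K$. It contains $\mathbb Z^2$, so it equals $K^2$.

Conversely, suppose $\mathbb Q\Gamma=K^2$ with $K=\mathbb Q(\alpha)$. Choose $N$ such that $\Gamma\subset G^2$, where $G=N^{-1}(\mathbb Z+\alpha\mathbb Z)$. Take all lines through points of $G^2$ with forms $x_1$, $x_2$, $x_1+x_2$ and $x_1+\alpha x_2$.

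These form finitely many $\Gamma$-orbits, so Lemma 10 gives a reduced partition. The directions are defined over $K$, which gives (b). Condition (c) holds since $\alpha$ is irrational, and Lemma 11 gives (d). ∎

For example, take $A=\begin{pmatrix}\sqrt2&-1\\1&\sqrt2\end{pmatrix}$. This rotation has a polygonal Markov partition, although no nonzero vector of $A\mathbb Z^2$ is parallel to a nonzero vector of $\Lambda=\mathbb Z^2$. Indeed, an integer vector parallel to $An$ would be parallel to both $n$ and $(-n_2,n_1)$. So the parallelism discussed in the last paragraph of [1] is not needed.

### Proof of Theorem C

Here $\Gamma=G^d$ with $G=\mathbb Z+\alpha\mathbb Z$. Let $\mathcal H$ consist of all hyperplanes through points of $\Gamma$ with forms $x_1,\dots,x_d$, $\sum x_i$ and $\ell_*$. Take $P$ from Lemma 10.

We check the hypotheses of Section 5.

- (H1) is clear for the $d+1$ rational forms, and is Lemma 7 for $\ell_*$.
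- (H2) holds because the coefficients of $\ell_*$ are nonzero and distinct.
- A point on $d+1$ hyperplanes lies on at least $d$ hyperplanes with rational forms, so it belongs to $G^d=\Gamma$. This gives (H3).

Let $w$ be $r$-legal with $r$ large, and take $s$ from Proposition 8. By (S1) and (S2), Lemma 9 applies to the $d+1$ families with forms $x_1,\dots,x_d,-\sum x_i$. It gives a point $x$ such that $s(H)=\operatorname{side}(x,H)$ for all $H\not\ni x$ in these families.

It remains to treat $H=\{\ell_*=c\}\in\mathcal H$ with $x\notin H$. Suppose $\ell_*(x)>c$; the other case is symmetric. The open orthant
$$\{y:\alpha^{i-1}(x_i-y_i)>0\text{ for all }i\}$$
meets $H$. By (H1), it contains a point $\gamma\in\Gamma\cap H$.

Apply (S2) at $\gamma$, obtaining a point $y$. The coordinate hyperplanes through $\gamma$ do not contain $x$, so $y$ lies on the same side of each of them as $x$. Thus $\alpha^{i-1}(y_i-\gamma_i)>0$ for all $i$. Summing gives $\ell_*(y)>c$, and so $s(H)=\operatorname{side}(x,H)$.

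By (S3), $w\in X$. Hence $X$ is an SFT and $P$ is Markov. ∎

## References

1. S. Labbé, *Rauzy induction of polygon partitions and toral $\mathbb Z^2$-rotations*, J. Mod. Dyn. 17 (2021); arXiv:1906.01104.
2. S. Labbé, *Markov partitions for toral $\mathbb Z^2$-rotations featuring Jeandel–Rao Wang shift and model sets*, Ann. H. Lebesgue 4 (2021); arXiv:1903.06137.
3. S. Labbé, *Metallic mean Wang tiles II: the dynamics of an aperiodic computer chip*, Forum Math. Sigma 13 (2025), e155.
4. S. Labbé and P. Selinger, *A construction of the hat tilings by a Markov partition*, arXiv:2604.20964.
5. S. Akiyama, T. Hamada and K. Ito, *Sturmian lattices and aperiodic tile sets*, arXiv:2506.19362.
6. J. Kari, S. Labbé and P. Mostert, *An aperiodic set of Wang tiles for every quadratic irrational*, arXiv:2606.24693.
7. E. Harriss, H. Koivusalo and J. J. Walton, *When is a cut and project set substitutional?*, arXiv:2512.13659.
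8. L. S. Levitov, *Local rules for quasicrystals*, Comm. Math. Phys. 119 (1988).
9. T. T. Q. Le, S. Piunikhin and V. Sadov, *Local rules for quasiperiodic tilings of quadratic 2-planes in $\mathbb R^4$*, Comm. Math. Phys. 150 (1992), 23–44.
10. N. Bédaride and T. Fernique, *Weak local rules for planar octagonal tilings*, Israel J. Math. 222 (2017); arXiv:1512.04679.
11. T. T. Q. Le, *Local rules for pentagonal quasi-crystals*, Discrete Comput. Geom. 14 (1995).
12. S. E. Burkov, *Absence of weak local rules for the planar quasicrystalline tiling with the 8-fold rotational symmetry*, Comm. Math. Phys. 119 (1988).
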